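# The stochastic six vertex model converges to the KPZ equation whenever Δ → 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stochastic six vertex model converges to the KPZ equation under the single assumption $b_2/b_1\to1$ on its parameters. The weights and the density may tend to $0$ or $1$ at arbitrary rates, and the weights may vary arbitrarily from row to row. The limiting initial data may be measures. Under the basic coupling, any finite family of initial data converges jointly to solutions driven by one white noise. Consequences include process-level KPZ limits for the weights of the stochastic telegraph regime and for the $t$-PNG model. The proof replaces two-particle duality and the Bethe ansatz by an exact identity at one vertex.

## 1. Introduction

### Previous results

Corwin, Ghosal, Shen and Tsai [CGST, Theorem 1.1] proved that the homogeneous stochastic six vertex model converges to the KPZ equation as $b_2/b_1\to1$. They fix the weight $b_1\in(0,1)$ and the density $\rho\in(0,1)$, and they treat one initial condition, either near stationary or step. Lin [Li] extended the near stationary case to higher spin, again with the weight parameter and density fixed. Corwin and Tsai [CT] treated a different higher spin regime. To my knowledge, [CGST] is the best previous process-level result for the six vertex model.

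When the weights degenerate, one-point KPZ limits are known from exact formulas. Borodin and Olshanski [BO, Theorem 12.3] obtained one with $b_1,b_2\to1$, and Aggarwal, Borodin and Wheeler [ABW] obtained one for the $t$-PNG model. When $1-b_1$ and $1-b_2$ are of order $1/L$, the fluctuations on scale $L$ solve a stochastic telegraph equation [BoG, ST]. Both [CGST] and [BoG] ask about the regimes between their results.

Joint convergence to KPZ equations with a common noise was proved for ASEP by Parekh [Pa]. For the six vertex model, joint limits are known in the different, KPZ fixed point, scaling [ACH].

### The model

Let $\tau=1-\delta\in(0,1)$. Row $y\ge1$ has weights $b_1=b_1(y)\in(0,1)$ and $b_2=\tau b_1$. The anisotropy parameter is $\Delta=(1+\tau)/(2\sqrt\tau)$. The case $b_2>b_1$ reduces to this one by exchanging lines and vacancies.

Each vertex $p=(x,y)\in\mathbb Z\times\mathbb Z_{\ge1}$ carries Bernoulli variables $B_1(p),B_2(p)$ with means $b_1,b_2$, all independent. Let $i(p),j(p)\in\{0,1\}$ indicate lines entering from below and from the left. The vertex rule is:

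- If $i=j$, both outputs equal this value.
- A lone vertical line goes straight if $B_1=1$ and turns otherwise.
- A lone horizontal line goes straight if $B_2=1$ and turns otherwise.

Where $B_1=B_2=0$, the horizontal output equals $i$. Such vertices occur arbitrarily far to the left, so each row is almost surely determined by its vertical inputs.

An initial condition is a function $H(\cdot,0):\mathbb Z\to\mathbb R$ with increments in $\{0,1\}$. The height function is determined by
$$i(x,y)=H(x,y-1)-H(x-1,y-1),\qquad j(x,y)=H(x-1,y-1)-H(x-1,y).$$
Using the same $B$'s for all initial conditions is the *basic coupling*. Call two initial conditions *ordered* if $i\le i'$ on the first row. The vertex rule is monotone, so then $i\le i'$ and $j\le j'$ everywhere. Ordered families form the colored model.

### The theorem

Choose a density parameter $v\in(0,1)$, and put $\alpha=1-\delta v$ and $\varepsilon=\delta^2v(1-v)$. For each row define
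$$\beta=b_1+\frac{(1-b_1)(1-b_2)}{\alpha-b_2},\qquad a_1=\frac{b_1}\beta,\qquad a_2=\frac{b_2}\alpha,\qquad c_k=1-a_k,$$
$$\mu=\frac{c_1}{c_2},\qquad \theta=\frac{\varepsilon^2c_1(a_1+a_2)}{c_2^2}.$$
We show the row index only when needed. The macroscopic coordinates and the Hopf–Cole (Gärtner [Ga]) transform are
$$t_y=\sum_{s\le y}\theta_s,\qquad u_{x,y}=\varepsilon\Big(x-\sum_{s\le y}\mu_s\Big),\qquad Z(x,y)=\frac{\tau^{H(x,y)}}{\alpha^x\beta_1\cdots\beta_y}.$$
We assume $t_y\to\infty$ as $y\to\infty$, which is automatic for homogeneous weights. Set $\mathcal Z(t_y,u_{x,y})=Z(x,y)$ and interpolate linearly, first in $u$ and then in $t$. Let $Z_y$ be the measure given by $\langle Z_y,f\rangle=\varepsilon\sum_xZ(x,y)f(u_{x,y})$.

The limit is the stochastic heat equation with space-time white noise $\Xi$:
$$\partial_t\mathsf Z=\tfrac12\partial_u^2\mathsf Z+\mathsf Z\,\Xi,\qquad \mathsf Z(0,\cdot)=\nu.\tag{SHE}$$
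If $\nu\ge0$ and $\int e^{-A|u|}d\nu<\infty$ for some $A$, it has a mild solution continuous on $(0,\infty)\times\mathbb R$. If $\nu\neq0$, this solution is almost surely strictly positive there [CD, CK, AJRS]. Its logarithm is the Hopf–Cole solution of the KPZ equation.

**Theorem 1.** *Take any sequence of models with $\delta\to0$, with $v$ and $b_1(\cdot)$ varying arbitrarily along the sequence. Run $m$ initial conditions under the basic coupling. They may be random, but are independent of the $B$'s.*

*(a) Suppose the measures $(Z^1_0,\dots,Z^m_0)$ converge in law, in the vague topology, to $(\nu^1,\dots,\nu^m)$. Suppose the variables $\langle Z_0^k,e^{-A|\cdot|}\rangle$ are tight for some $A$. Then*
$$(\mathcal Z^1,\dots,\mathcal Z^m)\Longrightarrow(\mathsf Z^1,\dots,\mathsf Z^m)\quad\text{in }C((0,\infty)\times\mathbb R)^m,$$
*where $\mathsf Z^k$ solves (SHE) from $\nu^k$. The noise $\Xi$ is the same for all $k$ and is independent of the initial data.*

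*(b) Suppose the functions $\mathcal Z^k(0,\cdot)$ converge jointly in law in $C(\mathbb R)$, and the variables $\sup_ue^{-A|u|}\mathcal Z^k(0,u)$ are tight for some $A$. Then the convergence holds in $C([0,\infty)\times\mathbb R)^m$.*

All function spaces carry the locally uniform topology.

**Step data.** Take $H(x,0)=(x-x_0)_++\text{const}$, normalized by $Z(x_0,0)=1/(\alpha\delta)$. Summing two geometric series shows that $Z_0$ has mass exactly $1$. Also $Z(x,0)\le(\alpha\delta)^{-1}e^{-\varepsilon|x-x_0|/\delta}$. So if $\varepsilon x_0\to u_0$, part (a) applies with the Dirac mass at $u_0$.

### What is new

Fix $b_1$ and $\rho$, and choose $v$ so that $\alpha=\tau^\rho$. Then $1/\beta$ and $\mu$ are the constants $\lambda$ and $\mu$ of [CGST]. Their near stationary data satisfy (b) by Kolmogorov's criterion. So Theorem 1 contains [CGST, Theorem 1.1], after rescaling space and time. It goes further in four ways.

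1. There is no restriction on $b_1$ or the density. In particular, all weights between those of [CGST] and those of [BoG] have a KPZ limit.
2. The rows may be arbitrarily inhomogeneous.
3. Convergence is joint, with one noise, for ordered and unordered initial data.
4. The initial data need no Hölder regularity or moments, and may converge to any measure of at most exponential growth.

Section 8 gives applications. Column-dependent weights and higher vertical spin are not treated.

We use the martingale problem of Bertini and Giacomin [BeG] and the four point relation of [BoG]. The main new ingredient is Lemma 2, which obtains the covariance of the noise by applying the four point operator to a product of two solutions. Section 3 supplies estimates that are uniform in all parameters. Using order preservation to identify the noises follows the spirit of [Pa], but our argument is different.

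### Conventions

By passing to subsequences, using Skorokhod's representation and conditioning, it suffices to treat deterministic data with $\langle Z_0,e^{-A|\cdot|}\rangle\le C$. In case (b) we may also assume $Z(x,0)\le Ce^{A|u_{x,0}|}$. We take $A\ge1$, consider rows with $t_y\le T$, and take $\delta$ small.

Constants $C,c$ may depend on these bounds, on $A$ and $T$, on test functions and on moment orders. They never depend on $\delta$, $v$ or $b_1(\cdot)$.

Let $\mathcal F_y$ be generated by the $B$'s in rows up to $y$. For $p=(x,y)$, let $\mathcal G_p$ be generated by $\mathcal F_{y-1}$ and the $B$'s strictly to the left of $p$ in row $y$. Since $Z(x,y)\le Z(x,y-1)/\tau$, each $\langle Z_y,e^{-A|\cdot|}\rangle$ is a bounded random variable for a given model. This justifies the rearrangements of series below.

## 2. Exact identities

Fix a row. Define $h\in(0,1)$ and $J$ by
$$J=\tau(1-b_1)v(1-h)=(1-b_2)h(1-v),$$
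and write $\chi_v=v(1-v)$ and $\chi_h=h(1-h)$. We have
$$\alpha-b_2=(1-v)(1-b_2)+\tau v(1-b_1)=J/\chi_h,$$
$$\delta=(1-b_2)-\tau(1-b_1)=J(v-h)/(\chi_v\chi_h).$$
It follows that $v>h$, that $a_1,a_2\in(0,1)$, and that
$$\beta=1+\frac{\delta h}\tau,\qquad c_1=\frac J{\tau\beta\chi_v},\qquad c_2=\frac J{\alpha\chi_h},\qquad \delta\chi_v=\alpha c_2(v-h).\tag{2.1}$$
Put $\ell=\varepsilon/c_2$ and $\gamma=2\delta^2b_1J/(\tau\alpha^2\beta^2)$. Since $\tau,\alpha,\beta=1+O(\delta)$, (2.1) gives
$$\ell=\alpha\delta(v-h)\le\delta,\qquad \varepsilon\mu\le C\delta^2\chi_h,\qquad\theta\le C\delta^3\chi_h,\qquad \ell^2\gamma=\varepsilon\theta(1+O(\delta)).\tag{2.2}$$

### The linear equation

At $p=(x,y)$ set $z=Z(x-1,y-1)$ and
$$I=\frac{i-v}{\chi_v},\qquad K=\frac{j-h}{\chi_h},\qquad U=-\frac{\delta\chi_v}\alpha I,\qquad V=\frac{\delta\chi_h}{\tau\beta}K.$$
The vertex rule and the identity $\alpha\beta=1-b_1\delta(v-h)$ give
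$$Z(x,y-1)=z(1+U),\quad Z(x-1,y)=z(1+V),\quad Z(x,y)=z(1+a_1U+a_2V)+\xi,\tag{2.3}$$
where
$$\xi=\frac{\delta z}{\alpha\beta}\Big(\tau^{-1}j(1-i)(B_2-b_2)-i(1-j)(B_1-b_1)\Big).$$
Thus $|\xi|\le C\delta z$, $\mathbb E[\xi|\mathcal G_p]=0$, and
$$\mathbb E[\xi^2|\mathcal G_p]=\gamma z^2R,\qquad R=\frac12\left(\frac{i(1-j)}{v(1-h)}+\frac{j(1-i)}{h(1-v)}\right).$$
Equation (2.3) is the four point relation $\mathcal LZ=\xi$, where
$$\mathcal LF(x,y)=F(x,y)-a_1F(x,y-1)-a_2F(x-1,y)-(1-a_1-a_2)F(x-1,y-1).$$
We write $\zeta=\ell\xi$.

Let $S$ have law $\mathbb P(S=0)=a_1$ and $\mathbb P(S=n)=c_1c_2a_2^{n-1}$ for $n\ge1$. Then $X=\varepsilon(S-\mu)$ has mean $0$ and variance $\theta$. Define
$$Pf(u)=\mathbb Ef(u+X),\qquad Qf(u)=\sum_{n\ge0}c_2a_2^nf(u+\varepsilon n).$$
Since $Qf(u)-a_2Qf(u+\varepsilon)=c_2f(u)$, summation by parts gives
$$\ell\sum_x(Q_yf)(u_{x,y})\,\mathcal LF(x,y)=\langle F_y,f\rangle-\langle F_{y-1},P_yf\rangle.\tag{2.4}$$

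For a function on the row, put $\overline F(x)=\sum_{n\ge1}c_2a_2^{n-1}F(x-n)$. Taking $f$ in (2.4) to be the indicator of one site gives $\mathbb E[Z(x-1,y)|\mathcal F_{y-1}]=a_1z+c_1\bar z$. Together with (2.1) and (2.3), this yields
$$zI=-\frac{\alpha\delta}\varepsilon\big(z(x+1)-z(x)\big),\qquad z\,\mathbb E[K|\mathcal F_{y-1}]=\frac{\bar z-z}{v-h}=\overline{zI}.\tag{2.5}$$
For the last equality, telescope $z(x-n)-z(x)$ and use the first identity.

### The product identity

**Lemma 2.** *Let $Z,Z'$ come from ordered, possibly equal, initial conditions, and put $W=ZZ'$. Then*
$$\mathbb E[\zeta\zeta'|\mathcal G_p]=\ell^2\gamma\,zz'(1+\Lambda)+\alpha\varepsilon\ell\;\mathbb E[\mathcal LW|\mathcal G_p],$$
*where*
$$2\Lambda=(1-v)I-vI'+(1-h)K-hK'+(v-h)\big((1-v-\alpha c_2)IK'-vI'K\big).$$

*Proof.* Since $ii'=i$ and $jj'=j$,
$$\chi_vII'=1+(1-v)I-vI',\qquad \chi_hKK'=1+(1-h)K-hK'.$$
The ordering also gives
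$$\begin{aligned}\mathbb E[\xi\xi'|\mathcal G_p]&=\frac\gamma2zz'\left(\frac{i(1-j')}{v(1-h)}+\frac{j(1-i')}{h(1-v)}\right)\\&=\frac\gamma2zz'\big(\chi_vII'+\chi_hKK'-(1-v)hIK'-v(1-h)I'K\big).\end{aligned}\tag{2.6}$$
By (2.3),
$$\mathbb E[\mathcal LW|\mathcal G_p]=zz'\big(-a_1c_1UU'-a_2c_2VV'+a_1a_2(UV'+U'V)\big)+\mathbb E[\xi\xi'|\mathcal G_p].$$
Put $\chi=\chi_v\chi_h/J$. By (2.1), the first term on the right equals
$$-\frac\gamma2zz'\big(\chi_vII'+\chi_hKK'+b_2\chi(IK'+I'K)\big).$$
Since $(1-v)h=(\tau-b_2)\chi$ and $v(1-h)=(1-b_2)\chi$, we obtain
$$\mathbb E[\mathcal LW|\mathcal G_p]=-\frac{\gamma\chi}2zz'(\tau IK'+I'K).$$
Subtract $\alpha c_2$ times this from (2.6), using $\alpha c_2\chi=\chi_v$. The coefficient of $IK'$ inside the parentheses becomes $\tau\chi_v-(1-v)h=(v-h)(1-v-\alpha c_2)$. That of $I'K$ becomes $-v(v-h)$. Multiply by $\ell^2$ to finish. ∎

## 3. Uniform estimates on one row

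The variables $I,K,R$ are not uniformly bounded when the parameters degenerate. We show that their weighted row sums are nevertheless controlled.

On row $y$, write $[\![F]\!]=\varepsilon\sum_xF(x)$, and identify $x$ with $u=u_{x,y}$. Call a positive function $w$ *$\kappa$-slow* if $w(u')\le e^{\kappa|u-u'|/\delta}w(u)$ for all $u,u'$. The function
$$z^*(x)=\sup_{x'}z(x')e^{-\varepsilon|x-x'|/(4\delta)}$$
is a $\frac14$-slow majorant of $z$. Since $a_2\le e^{-c_2}$ and $\varepsilon/\delta\le c_2$,
$$\sum_{n\ge1}c_2a_2^{n-1}e^{3\varepsilon n/(4\delta)}\le C.\tag{3.1}$$
In particular $\bar z\le Cz^*$. For any two solutions define
$$\Omega=zz'\big(1+|I|+|I'|+|K|+|K'|+(v-h)(|IK'|+|I'K|)\big).$$

**Lemma 3.**

*(a) There is $\iota\in\{\pm1\}$, depending only on $v$, such that $Z(x+\iota,y)\le e^{C\varepsilon/\delta}Z(x,y)$ everywhere.*

*(b) If $w$ is $\frac14$-slow, then $\sup wz^2\le C\delta^{-1}[\![wz^2]\!]$ and $[\![w(z^*)^2]\!]\le C[\![wz^2]\!]$.*

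*(c) If $w$ is $\frac12$-slow, then $[\![wz|I|]\!]+[\![w\,\overline{z|I|}]\!]\le C[\![wz]\!]$.*

*(d) If $w$ is deterministic and $\frac14$-slow, and $\mathcal E=[\![w(z^2+z'^2)]\!]$, then*
$$\mathbb E\big[[\![w\Omega]\!]\,\big|\,\mathcal F_{y-1}\big]\le C\mathcal E,\qquad \theta[\![w\Omega]\!]\le C\delta^3\mathcal E.$$

*(e) When $Z'=Z$, we have $z^2R\le C\Omega$.*

*Proof.* (a) The ratio $z(x+1)/z(x)$ equals $1-\varepsilon I/(\alpha\delta)$. If $v\le\frac12$, then $I\ge-2$ and we take $\iota=1$. Otherwise $I\le2$ and we take $\iota=-1$.

(b) By (a), $z(x)\le Cz(x')$ for all $x'$ on one side of $x$ within macroscopic distance $\delta$. Hence
$$z(x)^2\le C\frac\varepsilon\delta\sum_{|u'-u|\le\delta}z(x')^2,\qquad z^*(x)^2\le C\frac\varepsilon\delta\sum_{x'}z(x')^2e^{-|u-u'|/(2\delta)}.$$
Both claims follow from the slowness of $w$.

(c) As in (a), $|I|\le4+\iota I$. By (2.5) and summation by parts,
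$$\big|[\![wzI]\!]\big|\le\frac\delta\varepsilon[\![\,|w(x)-w(x-1)|\,z]\!]\le C[\![wz]\!].$$
This bounds the first term. For the second, (3.1) gives $[\![w\overline F]\!]\le C[\![wF]\!]$ whenever $F\ge0$.

(d) Similarly $|K|\le4\pm K$, with a sign depending only on $h$. So (2.5) gives
$$z\,\mathbb E\big[|K|\,\big|\,\mathcal F_{y-1}\big]\le4z+\overline{z|I|},\qquad (v-h)z\,\mathbb E\big[|K|\,\big|\,\mathcal F_{y-1}\big]\le Cz^*.$$
The variables $z,z',I,I'$ are $\mathcal F_{y-1}$-measurable. Therefore $\mathbb E[\Omega|\mathcal F_{y-1}]$ is at most $Cz'^*(z+z|I|+\overline{z|I|})$, plus the same expression with the solutions exchanged. Apply (c) with the $\frac12$-slow weights $wz'^*$ and $wz^*$, and then apply (b). This proves the first bound. For the second, argue in the same way using $|K|,|K'|\le1/\chi_h$ and $\theta\le C\delta^3\chi_h$.

(e) The factors $i/v$ and $(1-i)/(1-v)$ are at most $1+|I|$. The factors $j/h$ and $(1-j)/(1-h)$ are at most $1+|K|$. This suffices if $v-h>\frac12$. Otherwise $v+(1-h)\ge1$ and $h+(1-v)\ge\frac12$, so each of the two products in $R$ has a factor bounded by $4$. ∎

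We use the Burkholder–Rosenthal inequality [Bu, Theorem 21.1]. For a martingale starting at zero, with differences $d_k$, and for $n\ge2$,
$$\mathbb E\max_k|M_k|^n\le C_n\,\mathbb E\Big(\sum_k\mathbb E[d_k^2|\text{past}]\Big)^{n/2}+C_n\sum_k\mathbb E|d_k|^n.$$

**Lemma 4.** *Let $g_s,w_s$ be deterministic, with $g_s^2\le w_s$ and $w_s$ $\frac14$-slow. Put $\mathcal E_s=[\![w_sz^2]\!]$ on row $s$. For $n\ge2$ and any interval of rows,*
$$\Big\|\max_y\Big|\sum_{s\le y}\sum_xg_s(x)\zeta(x,s)\Big|\Big\|_n^2\le C\sum_s\theta_s\|\mathcal E_s\|_{n/2}+C\delta^3\max_s\|\mathcal E_s\|_{n/2}.$$

*Proof.* Let $d_s=\sum_xg_s\zeta$ and $\Gamma_s=\sum_xg_s^2\,\mathbb E[\zeta^2|\mathcal G_p]$. By (2.2) and Lemma 3(d,e),
$$\mathbb E[d_s^2|\mathcal F_{s-1}]=\mathbb E[\Gamma_s|\mathcal F_{s-1}]\le C\theta_s\mathcal E_s,\qquad\Gamma_s\le C\delta^3\mathcal E_s.\tag{3.2}$$
Since $|\zeta|\le C\delta^2z$, Lemma 3(b) also gives $g_s^2\zeta^2\le C\delta^3\mathcal E_s$ at every vertex. Apply the Burkholder–Rosenthal inequality along the row, conditionally on $\mathcal F_{s-1}$, first to finite sums. We obtain
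$$\mathbb E[|d_s|^n|\mathcal F_{s-1}]\le C(\delta^3\mathcal E_s)^{n/2-1}\theta_s\mathcal E_s.$$
Now apply the same inequality across rows. Minkowski's and Young's inequalities give the claim. ∎

## 4. The heat kernel

We first record that
$$\mathbb E\big[X^2e^{|X|/(2\delta)}\big]\le C\theta.\tag{4.1}$$
Indeed, $X=\ell(c_2S-c_1)$, $\ell\le\delta$, and $\theta=\ell^2c_1(a_1+a_2)$. The events $S=0$, $S=1$ and $S\ge2$ contribute at most $C\ell^2a_1c_1^2$, $C\ell^2c_1(a_1-a_2)^2$ and $C\ell^2c_1a_2$, respectively.

Consequently $\mathbb Ee^{\lambda X}\le e^{C\lambda^2\theta}$ for $|\lambda|\le1/(2\delta)$. Taking expectations in (2.4) then gives
$$\mathbb E\langle Z_y,e^{-A|\cdot|}\rangle\le C.\tag{4.2}$$

Take the $X_s$ independent. Put $X_{s,y}=X_{s+1}+\dots+X_y$ and $P_{s,y}f=\mathbb Ef(\cdot+X_{s,y})$. Define
$$r(t)=(t+\delta^2)^{1/2},\qquad q_t(u)=r(t)^{-1}e^{-|u|/(16r(t))},\qquad\psi_\delta=\delta^{-1}\psi(\cdot/\delta).$$

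**Lemma 5.** *Let $\psi\in C_c^\infty(\mathbb R)$ and $t=t_y-t_s\ge0$. If $f$ is $P_{s,y}\psi_\delta$ or $Q_sP_{s,y}\psi_\delta$, then*
$$|f(u)|+r(t)|f'(u)|\le Cq_t(u)e^{-A|u|}.$$

*Proof.* The generating function of $S$ is $(a_1+(1-a_1-a_2)\sigma)/(1-a_2\sigma)$. With $\omega=4\sin^2(\varepsilon k/2)$, this gives
$$1-|\mathbb Ee^{\mathrm ikX}|^2=\frac{c_1(a_1+a_2)\omega}{c_2^2+a_2\omega}\ge c\,\theta\min(k^2,\delta^{-2})\qquad(|k|\le\delta^{-2}).\tag{4.3}$$

Write $r=r(t)$ and let $\lambda=\pm(1/(16r)+A)$, so that $|\lambda\varepsilon|\le c_2/8$. Tilting the law of $S$ by $e^{-\lambda\varepsilon S}$ gives a law of the same form. With $M=\mathbb Ee^{-\lambda\varepsilon S}$, its parameters are
$$\tilde a_2=a_2e^{-\lambda\varepsilon},\qquad \tilde c_2=1-\tilde a_2,\qquad\tilde a_1=\frac{a_1}M,\qquad\tilde c_1=\frac{c_1c_2e^{-\lambda\varepsilon}}{\tilde c_2M}.$$
Here $\tilde c_2/c_2\in[\frac12,\frac32]$ and $M\asymp1$. Each parameter therefore changes by a bounded factor, and the lower bound in (4.3) holds for the tilted law. Multiplying over rows,
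$$|\mathbb Ee^{(\mathrm ik-\lambda)X_{s,y}}|\le Ce^{-ct\min(k^2,\delta^{-2})}\qquad(|k|\le\delta^{-2}).$$
For all other $k$, the left side is at most $C$.

For $l\in\{0,1\}$, the Fourier transform of $e^{\lambda u}\psi_\delta^{(l)}(u)$ is bounded by $C(|k|+1/r)^l(1+\delta|k|)^{-4}$. Fourier inversion gives
$$e^{\lambda u}|\partial^lP_{s,y}\psi_\delta(u)|\le C\int\frac{(|k|+1/r)^l}{(1+\delta|k|)^4}\,|\mathbb Ee^{(\mathrm ik-\lambda)X_{s,y}}|\,dk.$$
The ranges $|k|\le\delta^{-1}$, $\delta^{-1}<|k|\le\delta^{-2}$ and $|k|>\delta^{-2}$ contribute at most $Cr^{-1-l}$, $C\delta^{-1-l}e^{-ct/\delta^2}$ and $C$. Each is at most $Cr^{-1-l}$. Choose $\lambda$ with the sign of $u$. Finally, $Q_s$ preserves these bounds by (3.1). ∎

We also need
$$q_s^2*q_t\le Cr(s)^{-1}q_{s+t}.\tag{4.4}$$
Write $r_1=r(s)$, $r_2=r(t)$ and $r_3=r(s+t)$. The left side is at most
$$\frac{e^{-|u|/(16r_3)}}{r_1^2r_2}\int e^{-|u-u'|/(16r_1)}\,e^{-|u'|(1/r_2-1/r_3)/16}\,du'.$$
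If $r_2\ge r_3/2$, integrate the first exponential. Otherwise $r_1\ge r_3/2$, and we integrate the second.

The function $q_t^2e^{-2A|u|}$ is $\frac14$-slow. By (2.2), the lattice steps are $O(\delta^2)$ in space and $O(\delta^3)$ in time. Lattice sums of the kernels below are therefore comparable to integrals, and shifting by one site or row costs only a constant.

## 5. Moments and tightness

For $\psi\in C_c^\infty(\mathbb R)$ put $Y(y,u)=\langle Z_y,\psi_\delta(\cdot-u)\rangle$. Iterating (2.4) gives $Y=Y^{\rm det}+Y^{\rm st}$, where
$$Y^{\rm det}=\langle Z_0,P_{0,y}\psi_\delta(\cdot-u)\rangle,\qquad Y^{\rm st}=\sum_{s\le y}\sum_x(Q_sP_{s,y}\psi_\delta)(u_{x,s}-u)\,\zeta(x,s).$$
Let $\Phi_t(u)=\langle Z_0,e^{-A|\cdot|}q_t(\cdot-u)\rangle$. Then $\Phi_t\le C/r(t)$ and $\int\Phi_t\le C$. In case (b), also $\Phi_t\le C$.

**Proposition 6.** *For $n\ge2$ and $u=u_{x,y}$,*
$$N_y(u):=e^{-2A|u|}\|Z(x,y)\|_n^2\le C\,\Phi_{t_y}(u)/r(t_y).$$
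*In case (b), also $N_y\le C$. In both cases, on row $y$,*
$$\big\|[\![e^{-2A|u|}z^2]\!]\big\|_{n/2}\le C/r(t_y).\tag{5.1}$$

*Proof.* Take $\psi\ge\mathbf 1_{[-1,1]}$. Lemma 3(a) gives $Z(x,y)\le CY(y,u)$. Let $D_y=\sup_ur(t_y)N_y(u)/\Phi_{t_y}(u)$. Lemmas 4 and 5 and (4.4) give
$$N_y\le C\Phi_{t_y}^2+C\Phi_{t_y}\left(\sum_{s\le y}\frac{\theta_sD_{s-1}}{r(t_y-t_s)r(t_s)}+\delta^3\max_{s\le y}\frac{D_{s-1}}{r(t_y-t_s)r(t_s)}\right).\tag{5.2}$$
Since $r(t_y)\le r(t_s)+r(t_y-t_s)$ and $r\ge\delta$, it follows that
$$D_y\le C_0+C\sum_{s\le y}\theta_sD_{s-1}\left(\frac1{r(t_s)}+\frac1{r(t_y-t_s)}\right)+C\delta^2\max_{s<y}D_s.$$
For fixed $\lambda$ and small $\delta$,
$$\sum_{s\le y}\theta_se^{-\lambda(t_y-t_s)}\left(\frac1{r(t_s)}+\frac1{r(t_y-t_s)}\right)\le C\lambda^{-1/2}.$$
Taking $\lambda$ large, induction gives $D_y\le2C_0e^{\lambda t_y}$. This proves the first claim, and summing over $x$ gives (5.1). Substituting back into (5.2) gives $N_y\le C(\Phi_{t_y}^2+\Phi_{t_y})$, which is bounded in case (b). ∎

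**Proposition 7.** *The fields $\mathcal Z$ are tight in $C((0,\infty)\times\mathbb R)$. In case (b) they are tight in $C([0,\infty)\times\mathbb R)$.*

*Proof.* We work at times in $[t_*,T]$, where $t_*>0$ in case (a) and $t_*=0$ in case (b). Constants may depend on $t_*$. At these times $N_y\le C$. Fix $\psi$.

*Step 1: increments.* Let $d=|u-u'|$. By Lemma 5, the difference of the kernels centered at $u$ and $u'$ is at most $C(d/r)^{1/4}$ times the sum of their majorants, where $r=r(t_y-t_s)$. In Lemma 4 we may therefore take
$$\|\mathcal E_s\|_{n/2}\le Ce^{2A(|u|+|u'|)}d^{1/2}\,r(t_y-t_s)^{-3/2}\,r(t_s)^{-1}.$$
The last factor is omitted in case (b). Hence
$$\|Y^{\rm st}(y,u)-Y^{\rm st}(y,u')\|_n\le Ce^{A(|u|+|u'|)}d^{1/4}.\tag{5.3}$$

For $y'>y$, $Y^{\rm st}(y',u)$ is the average of $Y^{\rm st}(y,u-X_{y,y'})$ over $X_{y,y'}$, plus the contribution of rows $y<s\le y'$. Use (5.3) and (4.1) for the first part and Lemma 4 for the second. For bounded $u$,
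$$\|Y^{\rm st}(y',u)-Y^{\rm st}(y,u)\|_n\le C(t_{y'}-t_y)^{1/8}+C\delta.\tag{5.4}$$

The deterministic part satisfies $Y^{\rm det}(y',u)=\mathbb EY^{\rm det}(y,u-X_{y,y'})$. It is locally bounded and asymptotically equicontinuous. In case (a) this follows from Lemma 5 and (4.1). In case (b) it follows from (4.1), the locally uniform convergence of $Y(0,\cdot)$, and its exponential bound.

*Step 2: a grid.* Take rows whose times are spaced between $\delta^3$ and $C\delta^3$ apart, and take $u\in\delta^2\mathbb Z$. On this grid the term $C\delta$ in (5.4) can be dropped. By Kolmogorov's criterion, the bilinear interpolation of $Y^{\rm st}$ from the grid is tight.

We next control the rows between grid rows. By Taylor's formula and (4.1),
$$|(P_s-1)\psi_\delta(u)|\le C\theta_s\delta^{-3}e^{-|u|/(2\delta)}.$$
So (2.4) and Lemma 4 show that, for fixed $u$, the oscillation of $Y(\cdot,u)$ between consecutive grid rows has $L^n$ norm at most $C\delta$. A compact set contains $O(\delta^{-5})$ grid points. Taking $n>5$, the largest of these oscillations tends to zero in probability.

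Thus $Y$, on all rows and for $u\in\delta^2\mathbb Z$, is locally bounded and asymptotically equicontinuous in probability.

*Step 3: removing the smoothing.* Fix $\lambda\in(0,1]$. Take $\psi\ge0$ with integral $1$ and support in $[-\lambda,\lambda]$. Given $u=u_{x,y}$, choose $u^\pm\in\delta^2\mathbb Z$ with $\pm\iota(u^\pm-u)\in[\lambda\delta,2\lambda\delta]$. For small $\delta$, Lemma 3(a) gives
$$e^{-C\lambda}Y(y,u^+)\le Z(x,y)\le e^{C\lambda}Y(y,u^-),$$
with $C$ independent of $\lambda$ and $\psi$.

Taking $\lambda=1$ shows that local suprema of $\mathcal Z$ are tight. For general $\lambda$, Step 2 shows that, uniformly on compact sets, $|Z(x,y)-Y(y,u^+)|$ is at most $C\lambda$ times a local supremum of $\mathcal Z$, plus a term tending to zero in probability. Since $\lambda$ is arbitrary, $\mathcal Z$ is asymptotically equicontinuous. ∎

## 6. Self-averaging

**Proposition 8.** *Let $Z,Z'$ come from ordered, possibly equal, initial conditions. For $\varphi\in C_c^\infty((0,\infty)\times\mathbb R)$,*
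$$\sum_{p=(x,y)}\varphi(t_y,u_{x,y})\Big(\mathbb E[\zeta\zeta'|\mathcal G_p]-\varepsilon\theta_yzz'\Big)\longrightarrow0\quad\text{in probability.}$$

*Proof.* Put $\varphi_y=\varphi(t_y,\cdot)$, $w=e^{-2A|u|}$ and $\mathcal E_y=[\![w(z^2+z'^2)]\!]$. All sums over $y$ below are restricted to a compact interval of positive times. There $\mathcal E_y$ has bounded moments by (5.1).

By (3.1), $|Q_y\varphi_y-\varphi_y|\le C\delta w$. Also $zz'|\Lambda|\le C\Omega$. So Lemma 2, Lemma 3(d,e) and (2.2) show that the sum in the statement equals $E_1+E_2$, up to $O(\delta)$ in $L^1$, where
$$E_1=\alpha\varepsilon\sum_y\ell_y\sum_x(Q_y\varphi_y)\,\mathbb E[\mathcal LW|\mathcal G_p],\qquad E_2=\sum_y\theta_y[\![\varphi_yzz'\Lambda]\!].$$

*The term $E_1$.* Without the conditional expectation, (2.4) turns $E_1$ into
$$\alpha\varepsilon\sum_y\langle W_{y-1},\varphi_{y-1}-P_y\varphi_y\rangle.$$
This is $O(\varepsilon)$ in $L^1$, because $|\varphi_{y-1}-P_y\varphi_y|\le C\theta_yw$.

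The difference is a sum of martingale increments, since $\mathcal LW-\mathbb E[\mathcal LW|\mathcal G_p]=W(p)-\mathbb E[W(p)|\mathcal G_p]$. By (2.3), the conditional variance of $W(p)$ is at most $C\gamma z^2z'^2(R+R')$. Lemma 3(b,d,e) bounds the second moment of the difference by
$$C\varepsilon^2\delta^{-1}\sum_y\theta_y\mathbb E\mathcal E_y^2\longrightarrow0.$$

*The term $E_2$.* By the two bounds in Lemma 3(d), its $y$th summand has second moment at most $C\delta^3\theta_y\mathbb E\mathcal E_y^2$. We may therefore replace each summand by its conditional expectation given $\mathcal F_{y-1}$, at a total cost $O(\delta^{3/2})$ in $L^2$.

By (2.5), $zz'\mathbb E[\Lambda|\mathcal F_{y-1}]$ is a linear combination of
$$z'\cdot zI,\qquad z'\cdot\overline{zI},\qquad z'I'\cdot(\bar z-z),\tag{6.1}$$
and the same terms with the solutions exchanged. The coefficients are bounded and depend only on the row. It suffices to prove that $\sum_y\theta_y|[\![\varphi_yF]\!]|\to0$ in probability for each $F$ in (6.1).

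Let $M$ and $\omega(\cdot)$ be the supremum and modulus of continuity of $\mathcal Z,\mathcal Z'$ on a compact neighborhood of the support of $\varphi$. Fix a small $\lambda>0$. Let $g_y$ be the spatial mollification of $\varphi_y\mathcal Z'(t_y,\cdot)$ at scale $\lambda$. For small $\delta$,
$$|\varphi_yz'-g_y|\le C(\omega(2\lambda)+\lambda M)w,\qquad|\partial_ug_y|\le C_\lambda Mw.$$
By (2.5) and summation by parts,
$$|[\![g_yzI]\!]|+|[\![g_y\overline{zI}]\!]|\le C_\lambda M\delta\,[\![wz]\!].$$
Using Lemma 3(c), for the first two terms in (6.1) we obtain
$$|[\![\varphi_yF]\!]|\le\big(C\omega(2\lambda)+C\lambda M+C_\lambda M\delta\big)[\![wz]\!].$$

For the third term, (3.1) gives $|\bar z-z|\le\omega(2\lambda)+Ce^{-\lambda/(2\delta)}z^*$ on the support of $\varphi$. By Lemma 3(b,c),
$$|[\![\varphi_yF]\!]|\le C\omega(2\lambda)[\![wz']\!]+Ce^{-\lambda/(2\delta)}\mathcal E_y.$$
Finally, $[\![wz]\!]+[\![wz']\!]\le C(1+\mathcal E_y)$. Sum against $\theta_y$, let $\delta\to0$, and then let $\lambda\to0$. Proposition 7 gives the claim. ∎

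## 7. Proof of Theorem 1

Take a subsequential joint limit $(\mathsf Z^k)$ of any finite family satisfying our deterministic hypotheses. We use the filtration generated by all its members.

### The martingale problem

For $f\in C_c^\infty(\mathbb R)$, (2.4) shows that
$$M_f^k(y)=\langle Z^k_y,f\rangle-\langle Z^k_0,f\rangle-\sum_{s\le y}\langle Z^k_{s-1},(P_s-1)f\rangle=\sum_{s\le y}\sum_x(Q_sf)\zeta^k$$
is a martingale. Its moments are bounded by Lemma 4 and (5.1). By (4.1),
$$|(P_s-1)f-\tfrac12\theta_sf''|\le C\delta\theta_se^{-A|u|}.$$
Using (4.2) near time zero, we see that $M^k_f$ converges at fixed times, jointly with the fields, to the continuous martingale
$$\mathsf M_f^k(t)=\langle\mathsf Z^k(t),f\rangle-\langle\nu^k,f\rangle-\frac12\int_0^t\langle\mathsf Z^k(s),f''\rangle\,ds.$$

The process $M_f^kM_g^l-\Gamma$ is also a martingale, where
$$\Gamma(y)=\sum_{s\le y}\sum_x(Q_sf)(Q_sg)\,\mathbb E[\zeta^k\zeta^l|\mathcal G_p].$$
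Split $\Gamma$ into the sum of the conditional expectations of its rows and a martingale. By (3.2) and (5.1), both parts are bounded in $L^2$. The same bounds show that rows in a time interval of length $\eta$ contribute $O(\sqrt\eta+\delta)$ in $L^1$.

We may therefore replace $(Q_sf)(Q_sg)$ by $fg$, insert a smooth time cutoff, and apply Proposition 8. By uniform integrability,
$$[\mathsf M^k_f,\mathsf M^l_g]_t=\int_0^t\!\!\int fg\,\mathsf Z^k\mathsf Z^l\,du\,ds\qquad\text{if the data $k,l$ are ordered or equal.}\tag{7.1}$$

### Each limit solves (SHE)

Drop the index $k$. By (7.1), $\mathsf M$ extends to an orthogonal martingale measure [Wa]. Define the white noise
$$d\Xi=\mathbf 1_{\mathsf Z>0}\,\mathsf Z^{-1}d\mathsf M+\mathbf 1_{\mathsf Z=0}\,d\Xi_0,$$
where $\Xi_0$ is an independent white noise. Then $\mathsf Z$ solves (SHE) when tested against functions in $C_c^\infty(\mathbb R)$.

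For $t_0>0$, Proposition 6 gives $\mathbb E\mathsf Z(t,u)^2\le Ce^{2A|u|}$ on $[t_0,T]$. Under this bound the weak and mild formulations from time $t_0$ are equivalent [BeG, Proposition 4.11; Wa]. Fatou's lemma, (4.2) and (5.1) also give
$$\mathbb E\langle\mathsf Z(t),e^{-A|\cdot|}\rangle\le C,\qquad\int e^{-2A|u|}\,\mathbb E\mathsf Z(t,u)^2\,du\le Ct^{-1/2}.\tag{7.2}$$
In particular $\langle\mathsf Z(t_0),f\rangle\to\langle\nu,f\rangle$ in $L^1$ as $t_0\to0$. By the first bound in (7.2), this extends to Gaussian $f$. Letting $t_0\to0$ gives the mild equation with initial measure $\nu$.

Mild solutions satisfying the second bound in (7.2) are unique. Indeed, the weighted second moment $D(t)$ of the difference of two such solutions satisfies $D(t)\le C\int_0^t(t-s)^{-1/2}D(s)\,ds$, and so vanishes. Picard iteration in the same norm shows that the usual solution belongs to this class.

Thus $\mathsf Z^k$ solves (SHE) from $\nu^k$ with some noise $\Xi^k$. If $\nu^k=0$, then $\mathsf Z^k=0$, which is a solution for every noise. We may therefore assume that all $\nu^k$ are nonzero, so that all $\mathsf Z^k$ are strictly positive.

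### The noises agree

Suppose the data $k,l$ are ordered. Since $d\Xi^k=d\mathsf M^k/\mathsf Z^k$, (7.1) shows that $\Xi^k-\Xi^l$, tested against any $f$, has zero quadratic variation. Hence $\Xi^k=\Xi^l$.

For general data we enlarge the family. Choose $u_0$ with $\nu^k((-\infty,u_0))>0$ for all $k$, and put $x_0=\lfloor u_0/\varepsilon\rfloor$. Add the normalized step $H^0$ at $x_0$ and the data
$$H^{k+}(x,0)=H^k(\min(x,x_0),0)+(x-x_0)_+.$$
On row $0$ we have $Z^{k+}\le Z^k$, with equality for $x\le x_0$. So along a further subsequence, the new data satisfy the hypotheses of (a) and have nonzero limits.

The lines of $H^{k+}$ include both those of $H^k$ and those of $H^0$. Applying the preceding argument to the enlarged family gives
$$\Xi^k=\Xi^{k+}=\Xi^0\qquad\text{for every }k.$$
This identifies every subsequential limit. Together with Proposition 7, it proves (a) and (b). ∎

## 8. Consequences

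### Telegraph weights

Let $b_k=e^{-\kappa_k/L}$ with $0<\kappa_1<\kappa_2$, and fix $v$. As $L\to\infty$,
$$\varepsilon\sim\frac{(\kappa_2-\kappa_1)^2\chi_v}{L^2},\qquad\theta\sim\frac{2\kappa_1\kappa_2(\kappa_2-\kappa_1)^4\chi_v^2}{(v\kappa_1+(1-v)\kappa_2)^3L^3}.$$
These are the weights that give the stochastic telegraph equation on scale $L$. Theorem 1 shows that they give the KPZ equation along a characteristic, on spatial scale $L^2$ and time scale $L^3$.

### Stationary data at arbitrary densities

Let $H(0,0)=0$, and let the initial increments be independent Bernoulli variables with mean $\rho$. The density $\rho\in(0,1)$ may depend arbitrarily on $\delta$. Choose $v$ so that $\alpha=\tau^\rho$.

The increments of $\log Z(\cdot,0)$ are centered, are $O(\delta)$, and have variance $\varepsilon(1+O(\delta))$. The functional central limit theorem and Doob's inequality verify (b). So the limit is the KPZ equation started from two-sided Brownian motion.

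### Different starting times

**Corollary 9.** *Fix finitely many points $(s_k,u_k)$ with $s_k\ge0$. Start normalized step data on the row nearest to time $s_k$, at the site nearest to $u_k$, under the basic coupling. The resulting fields converge jointly, locally uniformly on $t>s_k$, to the fundamental solutions of (SHE) from $(s_k,u_k)$, all with the same noise.*

*Proof.* Tightness holds for each coordinate separately. To identify the limit, induct on the number of distinct starting times. On the latest starting row, the earlier fields converge as measures, satisfy (4.2), and are independent of the later $B$'s. Condition on them and apply Theorem 1(a). The flow property of (SHE) identifies the joint law. ∎

### The $t$-PNG model

In this model [ABW], each point of a unit-rate Poisson process in the quadrant emits one ray upward and one to the right. When two rays meet, they cross with probability $\tau$ and annihilate otherwise. Let $\mathfrak h(\mathrm x,\mathrm y)$ count the vertical rays crossing $[0,\mathrm x]\times\{\mathrm y\}$.

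**Corollary 10.** *Put $\mathrm y=t/(2\delta^{5/2})$ and $\mathrm x=\mathrm y+u/\delta^{3/2}$. As $\tau=1-\delta\uparrow1$, the field*
$$\delta^{-1}\,\tau^{-\mathfrak h(\mathrm x,\mathrm y)}\exp\big(-\sqrt{\delta/\tau}\,(\mathrm x+\mathrm y)\big)$$
*converges in law, locally uniformly in $(t,u)\in(0,\infty)\times\mathbb R$, to the solution of (SHE) started from the Dirac mass at $0$.*

*Proof.* Take step data at $0$ and $b_1=e^{-1/N^2}$. Divide the quadrant into cells of side $1/N$, and set $B_1=0$ exactly in the cells containing a Poisson point. Regard vacant vertical edges and occupied horizontal edges as rays.

Fix $\tau$ and a bounded region. With probability tending to one as $N\to\infty$, no two Poisson points in the region lie in equal or adjacent rows or columns. On this event the lattice rays follow exactly the $t$-PNG rules. Under this coupling, $\mathfrak h(\mathrm x,\mathrm y)=x-H(x,y)$ at a lattice point within $O(1)$ of $(N\mathrm x,N\mathrm y)$.

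Put $g=\sqrt{\delta/\tau}$ and $1-v=1/(gN)$. As $N\to\infty$,
$$\alpha=\tau(1+g/N),\qquad\beta=1+g/N+O(N^{-2}),\qquad\mu\to1,$$
$$N\varepsilon\to\delta^{3/2}\tau^{1/2},\qquad N\theta\to2\delta^{5/2}\tau^{3/2}.$$
Hence, uniformly on the region,
$$Z(x,y)=(1+o(1))\,(\tau\delta)^{-1}\tau^{-\mathfrak h(\mathrm x,\mathrm y)}e^{-g(\mathrm x+\mathrm y)}.$$
Choose $N=N(\tau)$ large enough that these errors tend to zero on $[0,\delta^{-3}]^2$, and apply Theorem 1(a). This is allowed because the theorem imposes no relation between $\delta$, $b_1$ and $v$. The remaining powers of $\tau$ in the prefactor and the coordinates tend to $1$, and the limit is continuous. ∎

## References

- [ABW] A. Aggarwal, A. Borodin, M. Wheeler, *Deformed polynuclear growth in (1+1) dimensions*, arXiv:2108.06018.
- [ACH] A. Aggarwal, I. Corwin, M. Hegde, *Scaling limit of the colored ASEP and stochastic six-vertex models*, arXiv:2403.01341; *KPZ fixed point convergence of the ASEP and stochastic six-vertex models*, arXiv:2412.18117.
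- [AJRS] T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *The Green's function of the parabolic Anderson model and the continuum directed polymer*, arXiv:2208.11255.
- [BeG] L. Bertini, G. Giacomin, *Stochastic Burgers and KPZ equations from particle systems*, Comm. Math. Phys. 183 (1997), 571–607.
- [BO] A. Borodin, G. Olshanski, *The ASEP and determinantal point processes*, arXiv:1608.01564.
- [BoG] A. Borodin, V. Gorin, *A stochastic telegraph equation from the six-vertex model*, arXiv:1803.09137.
- [Bu] D. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973), 19–42.
- [CD] L. Chen, R. Dalang, *Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions*, arXiv:1307.0600.
- [CGST] I. Corwin, P. Ghosal, H. Shen, L.-C. Tsai, *Stochastic PDE limit of the six vertex model*, arXiv:1803.08120.
- [CK] L. Chen, K. Kim, *On comparison principle and strict positivity of solutions to the nonlinear stochastic fractional heat equations*, arXiv:1410.0604.
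- [CT] I. Corwin, L.-C. Tsai, *KPZ equation limit of higher-spin exclusion processes*, Ann. Probab. 45 (2017), 1771–1798.
- [Ga] J. Gärtner, *Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes*, Stochastic Process. Appl. 27 (1988), 233–260.
- [Li] Y. Lin, *KPZ equation limit of stochastic higher spin six vertex model*, arXiv:1905.11155.
- [Pa] S. Parekh, *Convergence of ASEP to KPZ with basic coupling of the dynamics*, arXiv:2106.07727.
- [ST] H. Shen, L.-C. Tsai, *Stochastic telegraph equation limit for the stochastic six vertex model*, arXiv:1807.04678.
- [Wa] J. Walsh, *An introduction to stochastic partial differential equations*, Lecture Notes in Math. 1180, Springer, 1986.
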